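\documentclass[oneside,11pt]{amsart}

\usepackage{amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\one}{\mathbf 1}
\newcommand{\rest}{{\restriction}}
\DeclareMathOperator{\br}{br}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\Fin}{Fin}

\theoremstyle{plain}
\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lem}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[teo]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[teo]{Remark}

\title{Counting Banach spaces by means of finite height spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We attach a point diagram to operators between spaces of continuous functions on generalized $\Psi$-spaces. With it we prove in ZFC that, for every uncountable cardinal $\lambda$, there are $2^\lambda$ compact Hausdorff spaces $K$ of height $3$ and weight $\lambda$ such that none of the spaces $C(K)$ embeds isomorphically into another. Hence there are exactly $2^\lambda$ isomorphism types of Banach spaces of density $\lambda$. For singular $\lambda$, this answers a question of Korpalski, Koszmider and Marciszewski.
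\end{abstract}

\maketitle

\section{Introduction}

This article determines the number of Banach spaces of each uncountable density, in three steps. In Section~\ref{sec:psi} we build compact spaces of finite height out of increasing sequences of ordinals. In Section~\ref{sec:diagram} we attach a point diagram to an operator between the corresponding function spaces, and we read from it a combinatorial condition that every isomorphic embedding must satisfy. In Section~\ref{sec:main} we deduce, in ZFC, that for each uncountable cardinal $\lambda$ there are compact Hausdorff spaces $K_u$, $u\subset\lambda$, of height $3$ and weight $\lambda$, such that $C(K_u)$ embeds isomorphically into $C(K_v)$ if and only if $u\subset v$. When $\lambda$ is at most the continuum $\mathfrak c$, we also obtain $2^\lambda$ pairwise nonisomorphic spaces $C(K)$ with $K$ separable, of height $4$ and of weight $\lambda$.

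There are at most $2^\lambda$ isomorphism types of Banach spaces of density $\lambda$. For $\lambda=\omega$ this bound is attained by the spaces $\ell_p$, but not by the spaces $C(K)$ unless the continuum hypothesis holds: by the theorems of Milutin and of Bessaga and Pe\l czy\'nski, these fall into $\aleph_1$ classes. For $\lambda=\mathfrak c$ it is attained with separable $K$ of height $3$; see \cite{Sailing}, which builds on work of Marciszewski and Pol. D\v zamonja \cite{Dz} obtained many nonisomorphic spaces in Cohen-type extensions and, from assumptions on cardinal arithmetic, many spaces that admit no isomorphism of a special positive kind. The best result so far is due to Korpalski, Koszmider and Marciszewski \cite[Theorem~1.1]{KKM}: the spaces $C(K)$ attain the bound for every uncountable \emph{regular} $\lambda$. They ask whether ZFC proves the same for singular $\lambda$, either for spaces $C(K)$ or for arbitrary Banach spaces, and they observe that the generalized continuum hypothesis does. We answer both forms of the question affirmatively.

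For singular $\lambda$, one would like to add up examples whose sizes are regular and cofinal in $\lambda$. The obstacle is that stationary sets may reflect, so that a large summand can contain copies of the small ones. If $\lambda$ is not a strong limit, we avoid it by finding $\lambda$ independent summands on one cardinal. If $\lambda$ is a strong limit, we mark the summands of each size with a set of branches that the other summands cannot imitate.

The analysis of operators uses terminology from Correa and Tausk \cite{CT}. They describe a space of finite height, one layer at a time, by antichains. They record the relative position of two finite algebras of clopen sets in a set of pairs, the \emph{point diagram}, and they treat measures separately on each class of its \emph{rook} equivalence relation. We treat the measures that represent an operator in a similar way. Our classes are countable, as in the familiar block decomposition of operators on $c_0(\Gamma)$, and the numerical estimates of \cite{CT} are not needed. Their layer construction also produces our separable examples.

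The set-theoretic ideas have older sources. Trees with $\omega+1$ levels, stationary sets as invariants, and a division into cases by cardinal arithmetic come from Shelah's many-model theorems \cite[Chapter~VIII]{Shc}, \cite{Sh331}. Club guessing is also due to Shelah \cite[Chapter~III]{Shg}, and the use of patterns along a guessing sequence is due to Kojman and Shelah \cite{KS}. Function spaces over ladder systems go back to Pol \cite{Pol}. Lemma~\ref{lem:marks} is a diagonalization in the manner of Sierpi\'nski. Apart from textbook facts, for which see \cite{Jech}, all the set theory that we need is proved below.

\section{$\Psi$-spaces of ladders}\label{sec:psi}

Banach spaces are real and operators are bounded and linear. We write $\one_V$ for the characteristic function of $V$, and $A=^*B$ when the symmetric difference of $A$ and $B$ is finite. The height of a scattered space is the least ordinal at which its Cantor--Bendixson derivative is empty.

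An \emph{almost disjoint family} on a set $\Gamma$ is a set $\A$ of countably infinite subsets of $\Gamma$ with pairwise finite intersections. It is an antichain in $\wp(\Gamma)/\Fin(\Gamma)$, so it determines a generalized $\Psi$-space in the sense of \cite[Section~2]{CT}:
\[\Psi(\A)=\Gamma\cup\{x_A:A\in\A\}.\]
The points of $\Gamma$ are isolated, and the basic neighborhoods of $x_A$ are obtained from $V_A=A\cup\{x_A\}$ by removing finite subsets of $A$. This space is locally compact and Hausdorff. We denote by $C_0(\A)$ the space of continuous functions on $\Psi(\A)$ vanishing at infinity, and by $K(\A)$ the one-point compactification of $\Psi(\A)$. If $\A$ is infinite, then $K(\A)$ has height $3$ and weight $|\Gamma|+|\A|$.

\begin{prop}\label{prop:basic}
Let $\A$ be a nonempty almost disjoint family on $\Gamma$ and let $f\in C_0(\A)$.
\begin{itemize}
\item[(a)] The set $\{f\ne0\}$ is countable and $\|f\|=\sup_{t\in\Gamma}|f(t)|$.
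\item[(b)] There are $A_1,\ldots,A_k\in\A$, with $k\ge0$, and a set $W=^*A_1\cup\ldots\cup A_k$ such that:
\[\{t\in\Gamma:|f(t)|\ge1\}\subset W\subset\{t\in\Gamma:f(t)\ne0\}.\]
\item[(c)] Every element of $C_0(\A)^*$ is given by a measure concentrated on a countable set.
\item[(d)] $C(K(\A))$ is isomorphic to $C_0(\A)$.
\end{itemize}
\end{prop}
\begin{proof}
Compact subsets of $\Psi(\A)$ are countable and $\Gamma$ is dense. This gives (a) and, by the Riesz representation theorem, (c). For (b), cover the compact set $\{|f|\ge1\}$ by finitely many basic neighborhoods contained in $\{f\ne0\}$, and let $W$ be the trace of their union on $\Gamma$. For (d), note that $C(K(\A))\cong C_0(\A)\oplus\R$, that $C(V_A)$ is complemented in $C_0(\A)$, and that $C(V_A)\oplus\R\cong C(V_A)$.
\end{proof}

All our almost disjoint families will consist of branches of trees.

\begin{defin}
Let $\kappa$ be an uncountable regular cardinal and let $\Gamma_\kappa$ be the set of nonempty finite strictly increasing sequences in $\kappa$. The \emph{rank} $\rho(t)$ of $t\in\Gamma_\kappa$ is its last term. A \emph{ladder} in $\kappa$ is a strictly increasing map $\eta:\omega\to\kappa$, and we put:
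\[A_\eta=\{\eta\rest n:n\ge1\}\subset\Gamma_\kappa.\]
A \emph{ladder set} in $\kappa$ is a nonempty set $I$ of ladders in $\kappa$. Its \emph{size} is $\kappa+|I|$, and it is \emph{thin} if distinct members of $I$ have distinct suprema. We write $\A(I)=\{A_\eta:\eta\in I\}$.

If $I_\zeta$ is a ladder set in $\kappa_\zeta$ for each $\zeta\in Z$, the \emph{sum} of these ladder sets is the almost disjoint family:
\[\big\{\{\zeta\}\times A_\eta:\zeta\in Z,\ \eta\in I_\zeta\big\}\quad\text{on}\quad\bigcup_{\zeta\in Z}\{\zeta\}\times\Gamma_{\kappa_\zeta}.\]
We call $\{\zeta\}\times\Gamma_{\kappa_\zeta}$ the \emph{summand} $\zeta$, and we give $(\zeta,t)$ the rank $\rho(t)$.
\end{defin}

Two observations will be used repeatedly. The ranks of any infinite subset of $A_\eta$ have supremum $\sup\eta$. Also, if $\mu$ is an infinite cardinal and $Y$ is a set of at most $\mu$ ordinals, then at most $\mu$ ordinals are suprema of subsets of $Y$.

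We shall need to place a whole tree of ladders below one ordinal. For an infinite cardinal $\mu$, let $\Sigma_\mu$ be the set of all nonempty finite sequences in $\mu$. For $r\in\mu^\omega$ put $\br(r)=\{r\rest n:n\ge1\}$.

\begin{defin}
A \emph{$\mu$-grid} at an ordinal $\delta$ is an injective map $c:\Sigma_\mu\to\delta$ with cofinal range such that $c(s)<c(s')$ whenever $s$ is shorter than $s'$. For $s\in\Sigma_\mu$ and $r\in\mu^\omega$ we put:
\[c*s=\big(c(s\rest1),c(s\rest2),\ldots,c(s)\big),\qquad c*r=\big(c(r\rest1),c(r\rest2),\ldots\big).\]
A \emph{guessing system} of $\mu$-grids in $\kappa$ is a family $(c_\delta)_{\delta\in S}$, where $S\subset\kappa$ and $c_\delta$ is a $\mu$-grid at $\delta$, such that every club of $\kappa$ contains the range of some $c_\delta$.
\end{defin}

Thus $c*r$ is a ladder with supremum $\delta$, and $A_{c*r}=\{c*s:s\in\br(r)\}$. The next lemma is a version of Shelah's club guessing theorem, proved by his method.

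\begin{lem}\label{lem:guess}
Let $\mu$ and $\nu$ be infinite cardinals with $\nu=\mu^+$ or $\nu^\mu=\nu$, and let $\kappa=\nu^+$. If $S_0\subset\kappa$ is a stationary set of ordinals of cofinality $\omega$, then there is a guessing system $(c_\delta)_{\delta\in S}$ of $\mu$-grids in $\kappa$ with $S\subset S_0$.
\end{lem}
\begin{proof}
Under either hypothesis $\mu^+\le\nu$, and for each $\delta<\kappa$ we can fix sets $b(\delta,i)\subset\delta$, $i<\nu$, of cardinality at most $\mu$, such that every subset of $\delta$ of cardinality at most $\mu$ is contained in one of them. For $\delta\in S_0$, call $Y\subset\delta$ \emph{thick in $\delta$} if for every $\beta<\delta$ there is $\beta'<\delta$ with $|Y\cap[\beta,\beta')|\ge\mu$. Since $\cf\delta=\omega$, a thick set contains a thick set of cardinality $\mu$, and it contains the range of a $\mu$-grid at $\delta$. It therefore suffices to find $i<\nu$ and a club $D$ with the following property: for every club $E$ there is $\delta\in S_0$ such that $b(\delta,i)\cap D$ is thick in $\delta$ and contained in $E$.

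Suppose there are no such $i$ and $D$. An intersection of $\nu$ clubs is a club, so we can construct a decreasing sequence of clubs $(E_\alpha)_{\alpha<\mu^+}$ such that no set $b(\delta,i)\cap E_\alpha$, with $\delta\in S_0$ and $i<\nu$, is both thick in $\delta$ and contained in $E_{\alpha+1}$. Their intersection $E^*$ is a club. As $S_0$ is stationary, there is $\delta\in S_0$ for which $E^*\cap\delta$ is thick in $\delta$. Choose $i$ such that $b(\delta,i)\cap E^*$ is thick in $\delta$. The sets $b(\delta,i)\cap E_\alpha$, $\alpha<\mu^+$, are thick and form a decreasing sequence of subsets of a set of cardinality $\mu$. Two consecutive terms are then equal, which is a contradiction.
\end{proof}

\subsection{Adding a countable layer}
A sum of ladder sets can be placed on top of a countable set by applying the $\Psi$-space construction twice. We use the following part of \cite[Propositions~2.4 and~2.5]{CT}. Let $\mathcal X$ be a zero-dimensional locally compact Hausdorff space, and let $(W_\gamma)$ be a family of noncompact clopen subsets of $\mathcal X$ with pairwise compact intersections. Add points $x_\gamma$ with basic neighborhoods $\{x_\gamma\}\cup(W_\gamma\setminus C)$, where $C$ is compact and open in $\mathcal X$. The result is a locally compact Hausdorff space in which $\mathcal X$ is open and dense.

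\begin{prop}\label{prop:layer}
Let $\A$ be a sum of ladder sets, on a set $\Gamma$ with $|\Gamma|\le\mathfrak c$. There is a locally compact Hausdorff space $L$ with a countable dense set $D$ of isolated points such that $L\setminus D=\Psi(\A)$ as a topological space. Moreover, $C_0(L)\oplus\R\cong C_0(L)$.
\end{prop}
\begin{proof}
Fix an injection $e:\Gamma\to2^\omega$. Let $D$ be the set of pairs $(m,\sigma)$, where $m\ge1$ and $\sigma$ is a nonempty sequence of at most $m$ binary strings of length $m$. For each $m$ there are only finitely many such pairs. If $t\in\Gamma$ has length $l$ and $t_1,\ldots,t_l=t$ are its initial segments in its summand, put:
\[U_t=\big\{\big(m,(e(t_1)\rest m,\ldots,e(t_l)\rest m)\big):m\ge l\big\}.\]
For $t\ne t'$ the set $U_t\cap U_{t'}$ is finite, and it is empty if the lengths differ. Let $\mathcal X=D\cup\Gamma$ be the $\Psi$-space of this almost disjoint family, with $t$ as the limit of $U_t$.

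For $A\in\A$ let $W_A=A\cup\bigcup_{t\in A}U_t$, an open noncompact subset of $\mathcal X$. The set $A$ has one element of each length, so $U_t\cap W_A$ is finite for $t\in\Gamma\setminus A$. Hence $W_A$ is closed. Let $A\ne B$ be in $\A$, and let $a\in A$ and $b\in B$ be their elements of the least length at which they differ. If $(m,\sigma)\in W_A\cap W_B$ lies in no $U_t$ with $t\in A\cap B$, then $e(a)\rest m=e(b)\rest m$. This bounds $m$, so there are finitely many such points and $W_A\cap W_B$ is compact.

Let $L$ be obtained from $\mathcal X$ and $(W_A)_{A\in\A}$ as described above. The traces on $\Gamma$ of the compact open subsets of $\mathcal X$ are exactly the finite sets, so $L\setminus D=\Psi(\A)$. The last assertion follows as in Proposition~\ref{prop:basic}(d), using the compact open set $U_t\cup\{t\}$.
\end{proof}

\section{The point diagram of an operator}\label{sec:diagram}

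In this section $\A$ and $\B$ are nonempty almost disjoint families on sets $\Gamma$ and $\Delta$, and $T:C_0(\A)\to C_0(\B)$ is an operator. We regard $\Psi(\A)$ and $\Delta$ as disjoint. For $p\in\Delta$, let $m_p$ be the measure on $\Psi(\A)$ representing the functional $f\mapsto(Tf)(p)$.

\begin{defin}
The \emph{point diagram} of $T$ is the set:
\[X_T=\big\{(x,p)\in\Psi(\A)\times\Delta:m_p(\{x\})\ne0\big\}.\]
The \emph{rook relation} $\sim$ is the smallest equivalence relation on $\Psi(\A)\cup\Delta$ that contains $X_T$. Its equivalence classes are the \emph{rook classes}.
\end{defin}

So two lines of the board $\Psi(\A)\times\Delta$ are equivalent when a rook that stops only at points of $X_T$ can travel from one to the other.

\begin{lem}\label{lem:rook}
Every rook class $H$ is countable. If $p\in H\cap\Delta$ and $V\subset\Psi(\A)$ is compact and open, then:
\begin{equation}\label{eq:local}
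(T\one_V)(p)=m_p(V\cap H).
\end{equation}
\end{lem}
\begin{proof}
By Proposition~\ref{prop:basic}(c), the set $\{x:(x,p)\in X_T\}$ is countable and carries $m_p$. This proves \eqref{eq:local}. For $t\in\Gamma$ and $A\in\A$ we have:
\[m_p(\{t\})=(T\one_{\{t\}})(p),\qquad m_p(\{x_A\})=(T\one_{V_A})(p)-\sum_{t\in A}(T\one_{\{t\}})(p).\]
By Proposition~\ref{prop:basic}(a), each of these numbers is nonzero for only countably many $p$. All rows and columns of $X_T$ are thus countable, and hence so are the rook classes.
\end{proof}

We shall use only the following weak form of being an embedding.

\begin{defin}
The operator $T$ is \emph{nondegenerate} if there is a countable set $\Gamma^0\subset\Gamma$ such that $\|T\one_F\|>1$ for every nonempty finite set $F\subset\Gamma\setminus\Gamma^0$.
\end{defin}

Every isomorphic embedding has a nondegenerate scalar multiple. For the rest of the section, $T$ is nondegenerate and $\Gamma^0$ is fixed. The next result says that, across distinct rook classes, a member of $\A$ is the trace of finitely many members of $\B$.

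\begin{prop}\label{prop:trace}
Let $(H_j)_{j\in J}$ be distinct rook classes and let $F_j$ be a nonempty finite subset of $H_j\cap(\Gamma\setminus\Gamma^0)$, for each $j\in J$. There are points $z_j\in H_j\cap\Delta$ with the following property. If $A\in\A$ and $A\cap H_j\in\{F_j,\emptyset\}$ for all $j$, then there are $B_1,\ldots,B_k\in\B$ such that:
\[\{j\in J:F_j\subset A\}=^*\{j\in J:z_j\in B_1\cup\ldots\cup B_k\}.\]
\end{prop}
\begin{proof}
Choose $z_j\in\Delta$ with $|m_{z_j}(F_j)|=|(T\one_{F_j})(z_j)|>1$. Then $z_j\in H_j$, and in particular the points $z_j$ are distinct. Given $A$, put $f=T\one_{V_A}$. At most one of the classes $H_j$ contains $x_A$. For every other $j$, formula \eqref{eq:local} gives $f(z_j)=m_{z_j}(A\cap H_j)$. Hence $|f(z_j)|>1$ if $F_j\subset A$, and $f(z_j)=0$ otherwise. Now apply Proposition~\ref{prop:basic}(b) to $f$.
\end{proof}

Assume from here to the end of the section that $\A=\A(I)$ for a ladder set $I$ in $\kappa$, and that $\B$ is a sum of ladder sets $I_\zeta$ in cardinals $\kappa_\zeta$. On the summands with $\kappa_\zeta=\kappa$, the rook relation nearly preserves ranks.

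\begin{lem}\label{lem:club}
There is a club $E\subset\kappa$ such that every $\varepsilon\in E$ satisfies:
\begin{itemize}
\item[(i)] $\rho(t)<\varepsilon$ for all $t\in\Gamma^0$;
\item[(ii)] if $t,t'\in\Gamma_\kappa$, $t\sim t'$ and $\rho(t)<\varepsilon$, then $\rho(t')<\varepsilon$;
\item[(iii)] if $\kappa_\zeta=\kappa$ and some point of the summand $\zeta$ is equivalent to an element of $\Gamma_\kappa$ of rank less than $\varepsilon$, then for all $t,y\in\Gamma_\kappa$ with $t\sim(\zeta,y)$:
\[\rho(t)<\varepsilon\iff\rho(y)<\varepsilon.\]
\end{itemize}
\end{lem}
\begin{proof}
For $\beta<\kappa$, let $Z_\beta$ be the set of those $\zeta$ with $\kappa_\zeta=\kappa$ whose summand has a point equivalent to an element of $\Gamma_\kappa$ of rank at most $\beta$. Rook classes are countable, so $|Z_\beta|<\kappa$. Let $N_\beta$ be the union of $\Gamma_\kappa$ and the summands indexed by $Z_\beta$. Fewer than $\kappa$ elements of $N_\beta$ are equivalent to an element of $N_\beta$ of rank at most $\beta$. Let $g(\beta)<\kappa$ bound their ranks. Take for $E$ the set of limit ordinals below $\kappa$ that are closed under $g$ and exceed all ranks of elements of $\Gamma^0$.
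\end{proof}

\begin{prop}\label{prop:grid}
Let $(c_\delta)_{\delta\in S}$ be a guessing system of $\mu$-grids in $\kappa$, let $R\subset\mu^\omega$, and suppose that $I=\{c_\delta*r:\delta\in S,\ r\in R\}$. There are $\delta\in S$ and an injective map $z:\Sigma_\mu\to\Delta$ such that, for every $r\in R$:
\begin{itemize}
\item[(a)] $\br(r)=^*z^{-1}[B_1]\cup\ldots\cup z^{-1}[B_k]$ for some $B_1,\ldots,B_k\in\B$;
\item[(b)] if $B=\{\zeta\}\times A_\eta\in\B$, $\kappa_\zeta=\kappa$ and $z^{-1}[B]\cap\br(r)$ is infinite, then $\sup\eta=\delta$;
\item[(c)] if in (b) we also have $\eta=c_\delta*r'$ with $r'\in\mu^\omega$, then $r'=r$.
\end{itemize}
\end{prop}
\begin{proof}
Let $E$ be given by Lemma~\ref{lem:club} and choose $\delta\in S$ such that the range of $c=c_\delta$ is contained in $E$. The points $c*s$, $s\in\Sigma_\mu$, have distinct ranks $c(s)\in E$. By (i) they lie outside $\Gamma^0$, and by (ii) they are pairwise inequivalent. Proposition~\ref{prop:trace}, applied to the sets $F_s=\{c*s\}$, gives an injective map $z$ with $z(s)\sim c*s$. Taking $A=A_{c*r}$ there yields (a).

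For (b), let $N$ be the infinite set of those $n$ with $z(r\rest n)\in B$, and write $z(r\rest n)=(\zeta,\eta\rest k_n)$ for $n\in N$. Fix $n\in N$ with $n>\min N$. Put $\varepsilon=c(r\rest n)$ and let $\varepsilon'$ be the next element of $E$. The point $c*(r\rest\min N)$ shows that (iii) applies to $\zeta$ at both $\varepsilon$ and $\varepsilon'$. Therefore:
\begin{equation}\label{eq:position}
c(r\rest n)=\varepsilon\le\rho(\eta\rest k_n)<\varepsilon'\le c(r\rest(n+1)).
\end{equation}
Since $N$ is infinite, $\sup\eta=\delta$.

In (c), the rank $\rho(\eta\rest k_n)=c(r'\rest k_n)$ belongs to $E$, so by \eqref{eq:position} it equals $c(r\rest n)$. Thus $r'\rest k_n=r\rest n$ for infinitely many $n$, and $r'=r$.
\end{proof}

\section{Main results}\label{sec:main}

We can now state the main theorem.

\begin{teo}\label{teo:main}
For every uncountable cardinal $\lambda$ there are compact Hausdorff spaces $K_u$, $u\subset\lambda$, of height $3$ and weight $\lambda$, such that $C(K_u)$ is isomorphic to a subspace of $C(K_v)$ if and only if $u\subset v$.
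\end{teo}

Since $\wp(\lambda)$ contains $2^\lambda$ sets that are pairwise incomparable under inclusion, we get $2^\lambda$ spaces none of which embeds into another. The question of \cite{KKM} is answered as follows.

\begin{cor}
For every uncountable cardinal $\lambda$ there are exactly $2^\lambda$ isomorphism types of Banach spaces of density $\lambda$, and exactly $2^\lambda$ isomorphism types of spaces $C(K)$ of density $\lambda$.
\end{cor}
\begin{proof}
The spaces $C(K_u)$ have density $\lambda$ and are pairwise nonisomorphic. On the other hand, a Banach space of density $\lambda$ is determined by the restriction of its norm to a dense rational vector subspace of dimension $\lambda$, and there are at most $\mathfrak c^\lambda=2^\lambda$ such norms.
\end{proof}

Up to the continuum, one more layer makes the compact spaces separable.

\begin{teo}\label{teo:separable}
For every uncountable cardinal $\lambda\le\mathfrak c$ there are separable compact Hausdorff spaces $\widehat K_u$, $u\subset\lambda$, of height $4$ and weight $\lambda$, such that $C(\widehat K_u)$ is isomorphic to a subspace of $C(\widehat K_v)$ only if $u\subset v$.
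\end{teo}

Both theorems rest on one statement about ladder sets.

\begin{defin}
A family $(I_\xi)_{\xi\in Z}$ of ladder sets is \emph{independent} if, for each $\xi\in Z$, there is no nondegenerate operator from $C_0(\A(I_\xi))$ to $C_0(\B_\xi)$, where $\B_\xi$ is the sum of the ladder sets $I_\zeta$ with $\zeta\ne\xi$.
\end{defin}

\begin{teo}\label{teo:independent}
For every uncountable cardinal $\lambda$ there is an independent family of $\lambda$ ladder sets, each of size at most $\lambda$. If $\lambda\le\mathfrak c$, they can be chosen thin.
\end{teo}

We first derive the two theorems above from Theorem~\ref{teo:independent}, whose proof takes up the rest of the section.

\begin{proof}[Proof of Theorem~\ref{teo:main}]
Index the independent family by $\lambda\times\{0,1\}$. For $u\subset\lambda$, let $\A_u$ be the sum of the ladder sets with index in $(u\times\{0\})\cup(\lambda\times\{1\})$, and put $K_u=K(\A_u)$. This space has height $3$ and weight $\lambda$, and $C(K_u)\cong C_0(\A_u)$ by Proposition~\ref{prop:basic}(d).

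The $\Psi$-space of a partial sum is clopen in the $\Psi$-space of the whole sum, so extension by zero embeds the corresponding function spaces isometrically. In particular, $C(K_u)$ embeds into $C(K_v)$ when $u\subset v$. For the converse, it suffices to note that:
\begin{equation}\label{eq:none}
\text{if $u\not\subset v$, no operator $C_0(\A_u)\to C_0(\A_v)$ is nondegenerate.}
\end{equation}
Indeed, for $\xi\in(u\setminus v)\times\{0\}$, such an operator would restrict to a nondegenerate operator from $C_0(\A(I_\xi))$ into $C_0(\A_v)\subset C_0(\B_\xi)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{teo:separable}]
Form the families $\A_u$ from thin ladder sets. Let $L_u=D\cup\Psi(\A_u)$ be given by Proposition~\ref{prop:layer}, and let $\widehat K_u$ be its one-point compactification. It is separable, it has cardinality $\lambda$, and its derived set is $K_u$. So it has height $4$ and weight $\lambda$. Suppose that $C(\widehat K_u)$ embeds into $C(\widehat K_v)$. Then there is an operator $G:C_0(L_u)\to C_0(L_v)$ with $\|Gf\|\ge3\|f\|$ for all $f$.

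The space $G[c_0(D)]$ is separable. By Proposition~\ref{prop:basic}(a), there is a countable set $P$ of isolated points of $\Psi(\A_v)$ such that its members vanish at all the other isolated points of $\Psi(\A_v)$. We may assume that $P$ is closed under taking nonempty initial segments. Then every $B\in\A_v$ is either contained in $P$ or meets $P$ in a finite set, so that:
\[W=P\cup\{x_B:B\in\A_v,\ B\subset P\}\]
is clopen in $\Psi(\A_v)$. The set $P$ meets countably many summands, and the ranks of its subsets have countably many suprema. By thinness, $W$ is countable.

Define $Q:C_0(L_v)\to C_0(\A_v)$ by letting $Qf$ equal $f$ on $\Psi(\A_v)\setminus W$ and $0$ on $W$. Its kernel $C_0(D\cup W)$ is separable, and $\|Qf\|$ is the distance from $f$ to this kernel. The operator $QG$ vanishes on $c_0(D)$, which is the kernel of the surjective restriction map $C_0(L_u)\to C_0(\A_u)$. It therefore induces an operator $T:C_0(\A_u)\to C_0(\A_v)$.

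Let $\mathcal F$ be a maximal family of pairwise disjoint nonempty finite sets $F$ of isolated points of $\Psi(\A_u)$ with $\|T\one_F\|\le1$. For $F\in\mathcal F$, choose $f_F\in C_0(L_u)$ extending $\one_F$ and $g_F\in\ker Q$ with $\|Gf_F-g_F\|<\frac54$. For $F\ne F'$ we have $\|f_F-f_{F'}\|\ge1$, and hence $\|g_F-g_{F'}\|>\frac12$. So $\mathcal F$ is countable, and $\Gamma^0=\bigcup\mathcal F$ shows that $T$ is nondegenerate. By \eqref{eq:none}, $u\subset v$.
\end{proof}

The proof of Theorem~\ref{teo:independent} splits into three cases. The first is the classical argument with stationary sets.

\begin{lem}\label{lem:regular}
If $\lambda$ is uncountable and regular, there is an independent family of $\lambda$ thin ladder sets of size $\lambda$.
\end{lem}
\begin{proof}
Split the ordinals of cofinality $\omega$ below $\lambda$ into disjoint stationary sets $S_\xi$, $\xi<\lambda$. Let $I_\xi$ consist of one ladder with supremum $\delta$ for each $\delta\in S_\xi$. Suppose that $T:C_0(\A(I_\xi))\to C_0(\B_\xi)$ is nondegenerate, and let $E$ be given by Lemma~\ref{lem:club}. Choose $\eta\in I_\xi$ such that $\delta=\sup\eta$ is a limit point of $E$.

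By (i) and (ii) of that lemma, $A_\eta$ meets $\Gamma^0$ and each rook class in a finite set. So there are distinct rook classes $H_j$, $j<\omega$, for which $F_j=A_\eta\cap H_j$ is finite, nonempty and disjoint from $\Gamma^0$. Pick $t_j\in F_j$. By Proposition~\ref{prop:trace}, there are $\zeta\ne\xi$, $\eta'\in I_\zeta$, an infinite set $J\subset\omega$ and distinct $y_j\in A_{\eta'}$, $j\in J$, with $t_j\sim(\zeta,y_j)$. By (iii), for every $\varepsilon\in E$ above $\rho(t_{\min J})$ and every $j\in J$, we have $\rho(t_j)<\varepsilon$ if and only if $\rho(y_j)<\varepsilon$. This applies to $\varepsilon=\delta$ and to cofinally many $\varepsilon<\delta$. Hence $\sup\eta'=\sup_{j\in J}\rho(y_j)=\delta$, contradicting $S_\xi\cap S_\zeta=\emptyset$.
\end{proof}

In the second case all ladder sets share one guessing system, and they are told apart by their sets of branches.

\begin{lem}\label{lem:patterns}
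Let $\mu<\lambda\le2^\mu$ be infinite cardinals. There are nonempty sets $R_\xi\subset\mu^\omega$, $\xi<\lambda$, of cardinality at most $\lambda$, with the following property. For every $\xi<\lambda$ and every map $\varphi:\Sigma_\mu\to\lambda\setminus\{\xi\}$, there is $r\in R_\xi$ such that either $\varphi[\br(r)]$ is infinite or $r\notin R_\zeta$ for all $\zeta\in\varphi[\br(r)]$. If $\lambda\le\mu^{\aleph_0}$, the sets $R_\xi$ can be taken to be singletons.
\end{lem}
\begin{proof}
If $\lambda\le\mu^{\aleph_0}$, any $\lambda$ distinct singletons will do. Suppose $\mu^{\aleph_0}<\lambda$. By Hausdorff's theorem on independent families of sets, there are $a_\xi\subset\mu$, $\xi<\lambda$, none of which is covered by finitely many of the others. Let $R_\xi$ consist of all elements of $\mu^\omega$ except those that are eventually constant with a value outside $a_\xi$.

Fix $\xi$ and $\varphi$. Assume first that $\varphi$ takes finitely many values on the extensions of some $s\in\Sigma_\mu$. Let $Z$ be the finite set of its values on the extensions and the initial segments of $s$. Choose $\alpha\in a_\xi\setminus\bigcup_{\zeta\in Z}a_\zeta$, and let $r$ be $s$ followed by the constant value $\alpha$. Then $r\in R_\xi$, $\varphi[\br(r)]\subset Z$, and $r\notin R_\zeta$ for $\zeta\in Z$.

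If there is no such $s$, build $r$ by successive finite extensions. At each step, first reach a new value of $\varphi$ and then append the terms $0$ and $1$. The result is not eventually constant, so it lies in $R_\xi$, and $\varphi[\br(r)]$ is infinite.
\end{proof}

\begin{lem}\label{lem:notstrong}
If $\lambda$ is singular and not a strong limit, there is an independent family of $\lambda$ ladder sets of size at most $\lambda$. If $\lambda\le\mathfrak c$, they can be chosen thin.
\end{lem}
\begin{proof}
Choose an infinite $\mu<\lambda$ with $2^\mu\ge\lambda$, taking $\mu=\omega$ if $\lambda\le\mathfrak c$. Then $\kappa=\mu^{++}<\lambda$. Let $(c_\delta)_{\delta\in S}$ be a guessing system of $\mu$-grids in $\kappa$, given by Lemma~\ref{lem:guess}. With the sets $R_\xi$ of Lemma~\ref{lem:patterns}, put:
\[I_\xi=\{c_\delta*r:\delta\in S,\ r\in R_\xi\},\qquad\xi<\lambda.\]
These ladder sets have size at most $\lambda$, and they are thin when the sets $R_\xi$ are singletons.

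Suppose that $T:C_0(\A(I_\xi))\to C_0(\B_\xi)$ is nondegenerate, and take $\delta$ and $z$ from Proposition~\ref{prop:grid}. Let $\varphi(s)$ be the index of the summand containing $z(s)$, and let $r\in R_\xi$ be arbitrary. By part (a) of that proposition, $\varphi[\br(r)]$ is finite, and $z^{-1}[B]\cap\br(r)$ is infinite for some $B\in\B_\xi$. Write $B=\{\zeta\}\times A_\eta$, where $\eta=c_{\delta'}*r'$ and $r'\in R_\zeta$. Part (b) gives $\delta'=\delta$, and then (c) gives $r'=r$. So $r\in R_\zeta$ and $\zeta\in\varphi[\br(r)]$. As $r\in R_\xi$ was arbitrary, this contradicts Lemma~\ref{lem:patterns}.
\end{proof}

In the last case we use ladder sets in many cardinals, and Proposition~\ref{prop:grid}(b) says nothing about the summands with $\kappa_\zeta\ne\kappa$. However, the range of $z$ can meet in an infinite set only the ladders of at most $\mu$ grids. The next lemma provides sets of branches that cannot be assembled from $\mu$ copies of one another.

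\begin{lem}\label{lem:marks}
Let $\mu$ and $\theta$ be infinite cardinals with $\theta\le2^\mu=\mu^{\aleph_0}$. There are sets $R_i\subset\mu^\omega$, $i<\theta$, with the following property. For every $i<\theta$ and every set $\mathcal H$ of at most $\mu$ injective partial maps from $\Sigma_\mu$ to $\Sigma_\mu$, there is $r\in R_i$ such that $\br(r)$ is not equal modulo finite to a finite union of sets of the form:
\[h^{-1}[\br(r')],\qquad h\in\mathcal H,\quad r'\in\bigcup_{j\ne i}R_j.\]
\end{lem}
\begin{proof}
List all pairs $(i,\mathcal H)$ as $(i_\beta,\mathcal H_\beta)$, $\beta<2^\mu$. For each $r\in\mu^\omega$, fix a nonprincipal ultrafilter $\mathcal U_r$ on $\Sigma_\mu$ containing $\br(r)$. By recursion, choose $r_\beta\in\mu^\omega$ such that, for all $\gamma<\beta$:
\begin{itemize}
\item[(1)] if $h\in\mathcal H_\beta$ and $h^{-1}[\br(r_\gamma)]$ is infinite, then $h^{-1}[\br(r_\gamma)]\setminus\br(r_\beta)$ is infinite;
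\item[(2)] if $h\in\mathcal H_\gamma$, then $h^{-1}[\br(r_\beta)]\notin\mathcal U_{r_\gamma}$.
\end{itemize}
The sets $\br(r)$ have pairwise finite intersections, and so do their preimages under an injective map. Hence, for fixed $\gamma$ and $h$, each condition excludes at most one candidate for $r_\beta$. Fewer than $2^\mu=\mu^{\aleph_0}$ candidates are excluded at each step, so the recursion can be completed.

Put $R_i=\{r_\beta:i_\beta=i\}$. We claim that $r_\beta$ works for $(i_\beta,\mathcal H_\beta)$. Otherwise $\br(r_\beta)$ is equal modulo finite to a finite union as in the statement, and one of its terms belongs to $\mathcal U_{r_\beta}$. This term is $h^{-1}[\br(r_\gamma)]$ with $h\in\mathcal H_\beta$ and $\gamma\ne\beta$. It is infinite, and all but finitely many of its elements lie in $\br(r_\beta)$. If $\gamma<\beta$, this contradicts (1) at step $\beta$. If $\gamma>\beta$, it contradicts (2) at step $\gamma$.
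\end{proof}

\begin{lem}\label{lem:strong}
If $\lambda$ is a singular strong limit cardinal, there is an independent family of $\lambda$ ladder sets of size less than $\lambda$.
\end{lem}
\begin{proof}
Let $\theta=\cf\lambda$. If $\theta=\omega$, put $\mu=\omega$. Otherwise put $\mu=\sup_n\mu_n$, where $\mu_0=\theta$ and $\mu_{n+1}=2^{\mu_n}$. In both cases $\theta\le\mu<\lambda$ and $2^\mu=\mu^{\aleph_0}$. Let $R_i$, $i<\theta$, be the (necessarily nonempty) sets given by Lemma~\ref{lem:marks}.

Choose cardinals $\lambda_i$, $i<\theta$, cofinal in $\lambda$, with $\mu\le\lambda_i<\lambda$. Put $\tau_i=(2^{\lambda_i})^+<\lambda$, and split the ordinals of cofinality $\omega$ below $\tau_i$ into $\tau_i$ disjoint stationary sets. The set:
\[Z=\{(i,\alpha):i<\theta,\ \alpha<\tau_i\}\]
has cardinality $\lambda$. For $\zeta=(i,\alpha)\in Z$, let $\kappa_\zeta=\tau_i$. Lemma~\ref{lem:guess} gives a guessing system $(c^\zeta_\delta)_{\delta\in S_\zeta}$ of $\mu$-grids in $\tau_i$, with $S_\zeta$ contained in the $\alpha$-th stationary set. Define a ladder set of size $\tau_i$ by:
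\[I_\zeta=\{c^\zeta_\delta*r:\delta\in S_\zeta,\ r\in R_i\}.\]

Let $\xi=(i,\alpha)$ and suppose that $T:C_0(\A(I_\xi))\to C_0(\B_\xi)$ is nondegenerate. Take $\delta\in S_\xi$ and $z$ from Proposition~\ref{prop:grid}. Consider the pairs $(\zeta,\delta')$ such that the summand $\zeta$ meets the range of $z$, and $\delta'\in S_\zeta$ is a supremum of ranks of points in the range of $z$. There are at most $\mu$ of them. For each one, define an injective partial map $h_{\zeta,\delta'}$ from $\Sigma_\mu$ to $\Sigma_\mu$ by:
\[h_{\zeta,\delta'}(s)=s'\iff z(s)=(\zeta,c^\zeta_{\delta'}*s').\]
Let $\mathcal H$ be the set of these maps, and let $r\in R_i$ be given by Lemma~\ref{lem:marks} for $i$ and $\mathcal H$.

By Proposition~\ref{prop:grid}(a), we have $\br(r)=^*z^{-1}[B_1]\cup\ldots\cup z^{-1}[B_k]$, and we may discard the finite terms. Let $B$ be one of the remaining $B_l$ and write:
\[B=\{\zeta\}\times A_\eta,\qquad\zeta=(j,\alpha')\ne\xi,\qquad\eta=c^\zeta_{\delta'}*r',\qquad r'\in R_j.\]
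If $j=i$, then Proposition~\ref{prop:grid}(b) gives $\delta'=\delta$, which is impossible because $S_\zeta$ and $S_\xi$ are disjoint. So $j\ne i$. The range of $z$ meets $B$ in an infinite set, whose ranks have supremum $\delta'$. Hence $h_{\zeta,\delta'}\in\mathcal H$, and $z^{-1}[B]=h_{\zeta,\delta'}^{-1}[\br(r')]$. This holds for every remaining term, contrary to the choice of $r$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{teo:independent}]
Lemmas~\ref{lem:regular}, \ref{lem:notstrong} and~\ref{lem:strong} cover all uncountable cardinals. An uncountable cardinal $\lambda\le\mathfrak c$ is not a strong limit, so it is covered by one of the first two, which give thin ladder sets.
\end{proof}

\begin{rem}
The heights in Theorems~\ref{teo:main} and~\ref{teo:separable} are the least possible in ZFC. If $K$ has height $2$ and weight $\lambda$, then $C(K)\cong c_0(\lambda)$. Under Martin's Axiom, for almost disjoint families $\A$ on $\omega$ with $|\A|<\mathfrak c$, the isomorphism type of $C(K(\A))$ depends only on $|\A|$ \cite{Sailing}. A separable compact space of height $3$ becomes such a $K(\A)$ when its finitely many points of top rank are identified, and this does not change the isomorphism type of its function space. So, under Martin's Axiom, separable spaces of height $3$ give a single type in each uncountable weight below $\mathfrak c$.

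Finally, $C(K)$ is Lipschitz isomorphic to a space $c_0(\Gamma)$ whenever $K$ has finite height \cite{DGZ}. By Theorem~\ref{teo:main}, for every uncountable $\lambda$, the Lipschitz class of $c_0(\lambda)$ alone already contains $2^\lambda$ linear isomorphism types.
\end{rem}

\end{document}
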